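\documentclass[11pt, letterpaper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fF}{\mathfrak F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bOh}{\mathbf 0}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}{\textnormal{gen}}
\DeclareMathOperator{\supp}{supp}
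\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\spine}{spine}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\ParDil}{ParDil}
\newcommand{\singng}{\sing_{\textnormal{non-gen}}}

\title[Generic low-entropy mean curvature flow]{A short proof of generic regularity for low-entropy mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chodosh--Mantoulidis--Schulze on mean curvature flow with generic low-entropy initial data. One point-picking argument replaces the density drop iteration. It shows that almost every leaf of a foliation develops only spherical and cylindrical singularities.
\end{abstract}

\maketitle

\section{Introduction}

Hypersurfaces $M(t)\subset\RR^{n+1}$ form a mean curvature flow when their normal velocity is their mean curvature vector:
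\begin{equation}
\left(\tfrac{\partial}{\partial t}\bx\right)^\perp=\bH_{M(t)}(\bx).
\end{equation}
A closed solution cannot stay smooth forever, and the possible singularity models have not been classified. Huisken conjectured that only spheres and cylinders survive a generic perturbation of $M(0)$. Chodosh--Mantoulidis--Schulze \cite{CMS} confirmed this under an entropy bound.

\begin{theorem}[Low entropy generic flow, informal]\label{theo:informal}
Let $M^n\subset\RR^{n+1}$ be closed and embedded. Assume that $2\leq n\leq 4$ and $\lambda(M)\leq 2$, or that $n=5$ and $\lambda(M)\leq\lambda(\SS^1)$. After an arbitrarily small $C^\infty$ perturbation of $M$, every singularity of the flow is modeled on a multiplicity-one sphere or cylinder.
\end{theorem}

This is the unconditional part of their main theorem, which holds in all dimensions under two hypotheses (Theorem \ref{theo:main}). The purpose of this paper is to give a short proof of the full theorem. The proof also shows that the exceptional leaves of a foliation form a null set (Theorem \ref{theo:ae}).

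\subsection{Density drop versus point picking}

The underlying geometry is that of \cite{CMS}. One flows all leaves $M_s$ of a foliation. Suppose that one of the flows resembles a non-generic shrinker $V$ at some scale. The comparable singular points of the other flows then lie near the spine of $V$. They occupy about $\gamma^{-D}$ parabolic balls of relative radius $\gamma$, where $D$ is the dimension of the spine. Over the same range of scales, the rescaled distance between two leaves grows by a factor of roughly $\gamma^{2\mu}$, where $\mu$ is the first eigenvalue of $V$. The hypotheses give $D<-2\mu$, so the growth wins. The difficulty is that $V$ may be singular and may vary with the point and the scale, whereas $D$ and $\mu$ can only be compared for one $V$ at a time.

In \cite{CMS} this is overcome in four stages.
\begin{enumerate}
\item The eigenvalue, Harnack and separation estimates are made uniform over all non-generic shrinkers, on regions defined by a regularity scale.
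\item These estimates are iterated along a tree of coverings whose branching exponent changes from node to node.
\item The resulting drop in density is iterated to remove any given closed set of non-generic singular points.
\item All non-generic points are exhausted by closed sets, using a stratification of the generic ones and the rigidity of cylinders \cite{CIM}. Baire's theorem finishes the proof.
\end{enumerate}

None of these stages occurs here. Suppose that the bad leaves have positive outer measure. To a set $E$ of bad parameters whose singular points are within distance $r/2$ of each other, we attach the number
\[
Q(E,r)=|E|\cdot\inf_{s\neq s'\in E}\frac{\text{separation of the flows of $M_s$ and $M_{s'}$ at scale $r$}}{|s-s'|}.
\]
It is trivially at most $1$. We pick $(E,r)$ so that $Q$ exceeds half of its supremum, and blow up to obtain one shrinker $V$. Only then do we choose $\gamma$. Passing to the most populated of the $\gamma^{-D}$ balls more than doubles $Q$, which is absurd.

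Because $\gamma$ is chosen after $V$, all constants may depend on $V$, and nothing is iterated. Because outer measure is countably subadditive on arbitrary sets, no set of singular points has to be closed. Finally, we define the separation as a Gaussian median of the distance between two flows. A median is insensitive to the singular set and to the ends of $V$, so no regularity scale is needed.

\subsection{Related work}

Colding--Minicozzi \cite{CM} discovered the instability of non-generic shrinkers. Chodosh--Choi--Mantoulidis--Schulze exploited it through one-sided perturbations in \cite{CCMS1,CCMS2}. The facts about a fixed shrinker in Sections \ref{sec:shrinkers} and \ref{subsec:translates} come from \cite{CCMS2,CMS}, as does the reduction in Section \ref{sec:main}; we prove all of them in full. The use of the Harnack inequality and a Dirichlet eigenfunction in Section \ref{subsec:sep} also follows \cite{CMS}, and has its roots in \cite{Simon:decay}. What we add is the median separation and the argument of Section \ref{sec:picking}.

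In $\RR^3$, Huisken's conjecture is known with no entropy bound, thanks to the multiplicity-one theorem of Bamler--Kleiner \cite{BK}. A short deduction is given in \cite{CCMS3}, from which we borrow the idea of following just one Brakke flow per leaf. That argument needs no separation estimate, because the relevant spines are trivial. In higher dimensions, the mean convex neighborhood theorem of Bamler--Lai \cite{BL} implies that non-generic singularities form a closed set. This deep result could replace stage (4), but it leaves (1)--(3) in place, and we do not use it. For further perturbations of flows that have only generic singularities, see \cite{DHS}.

Sard-type arguments, which weigh the size of a singular set against the separation of leaves, appear for the obstacle problem in \cite{FRS} and for minimizing hypersurfaces in \cite{CMS910,CMSW}. Blowing up where a scale-invariant quantity is almost maximal is a classical device (cf.\ \cite{Simon:Schauder}). So is sorting singular points by the scale below which their density ratios are almost constant.

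\subsection{Definitions}

We identify hypersurfaces and integral $n$-varifolds in $\RR^{n+1}$ with their area measures, and dilate measures as $n$-dimensional objects. The Gaussian area and the entropy \cite{CM} of a Radon measure $N$ are
\[
F(N)=(4\pi)^{-\frac n2}\int e^{-\frac14|\bx|^2}\,dN,\qquad \lambda(N)=\sup_{\bx_0\in\RR^{n+1},\,r>0}F\big(r^{-1}(N-\bx_0)\big).
\]

\begin{definition}[Shrinkers]
A smooth hypersurface $\Sigma$, possibly incomplete, is a \emph{shrinker} if $\bH+\frac12\bx^\perp=\bOh$. Its stability operator $L=\Delta-\frac12\bx\cdot\nabla+|A|^2+\frac12$ has first eigenvalue
\begin{equation}\label{eq:mu}
\mu(\Sigma)=\inf_{0\neq f\in C_c^\infty(\Sigma)}\frac{\int_\Sigma\big(|\nabla f|^2-|A|^2f^2-\frac12f^2\big)e^{-\frac14|\bx|^2}}{\int_\Sigma f^2e^{-\frac14|\bx|^2}}\in[-\infty,\infty).
\end{equation}
Let $\cS_k^*$ be the set of non-flat, complete, embedded shrinkers $\Sigma^k\subset\RR^{k+1}$ of finite entropy. Let $\cS_k^\gen\subset\cS_k^*$ consist of the rotations of $\SS^m(\sqrt{2m})\times\RR^{k-m}$, $1\leq m\leq k$.
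\end{definition}

\begin{definition}[Flows and generic singularities]
For a closed embedded $M^n\subset\RR^{n+1}$, let $\hat\fF(M)$ be the set of unit-regular cyclic integral Brakke flows $(\cM(t))_{t\geq0}$ starting at $M$ (see \cite[\S2]{CCMS1} for this terminology). A point $X=(\bx,t)\in\supp\cM$ with $t>0$ is \emph{singular} unless $\cM$ is a smooth multiplicity-one flow in a spacetime neighborhood of $X$. A singular point is \emph{generic} if some tangent flow there equals $\sqrt{-t}\,\Sigma$ for $t<0$, with multiplicity one and $\Sigma\in\cS_n^\gen$. The remaining singular points form the set $\singng\cM$.
\end{definition}

These are the definitions of \cite{CMS}. By \cite{CIM}, ``some tangent flow'' could be replaced by ``every tangent flow,'' but this plays no role in the proof.

\subsection{Main theorem and its hypotheses}

The two hypotheses of \cite{CMS} are as follows.
\begin{itemize}
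\item[$(\diamondsuit_{n,\Lambda})$] For $7\leq k\leq n$, there is no stable minimal cone $\cC^k\subset\RR^{k+1}$ with $\sing\cC=\{\bOh\}$ and $\lambda(\cC)<\Lambda$.
\item[$(\heartsuit_{n,\Lambda})$] For $2\leq k\leq n-3$, every $\Sigma\in\cS_k^*\setminus\cS_k^\gen$ with $\lambda(\Sigma)<\Lambda$ has $\mu(\Sigma)<-\frac{n-k}2$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.13]{CMS}}]\label{theo:main}
Suppose that $n\geq2$ and $\Lambda\in(0,2]$ satisfy $(\diamondsuit_{n,\Lambda})$ and $(\heartsuit_{n,\Lambda})$. Any closed embedded $M^n\subset\RR^{n+1}$ with $\lambda(M)\leq\Lambda$ can be approximated in $C^\infty$ by graphs $M'$ over $M$ such that $\singng\cM'=\emptyset$ for every $\cM'\in\hat\fF(M')$.
\end{theorem}

\begin{remark}
In \cite{CMS} the conclusion is stated for a subclass $\fF(M')\subset\hat\fF(M')$. Both hypotheses are vacuous if $n\leq4$, and they hold for $n=5$, $\Lambda=\lambda(\SS^1)$ by \cite[Corollary 1.2]{BW}. This gives Theorem \ref{theo:informal}.
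\end{remark}

We deduce Theorem \ref{theo:main} from the following statement.

\begin{theorem}\label{theo:ae}
Let $n,\Lambda$ be as in Theorem \ref{theo:main}. Let $M_s\subset\RR^{n+1}$ be closed embedded hypersurfaces, indexed by an interval $S$, with
\[
\lambda(M_s)<\Lambda\quad\text{and}\quad\dist(M_s,M_{s'})\geq|s-s'|\qquad\text{for all }s,s'\in S.
\]
Then, for almost every $s\in S$, every $\cM\in\hat\fF(M_s)$ has $\singng\cM=\emptyset$.
\end{theorem}

\subsection{Organization}

Section \ref{sec:prelim} states the background results that we quote. Section \ref{sec:shrinkers} compares the spine and the first eigenvalue of a shrinker, and Section \ref{sec:one-sided} studies disjoint flows near it. Theorem \ref{theo:ae} is proved in Section \ref{sec:picking}, and Theorem \ref{theo:main} in Section \ref{sec:main}.

\section{Preliminaries and notation}\label{sec:prelim}

Fix $n,\Lambda$ as in Theorem \ref{theo:main}. Distances in spacetime are measured with $\|(\bx,t)\|=\max\{|\bx|,|t|^{1/2}\}$. The dilation $\ParDil_a(\bx,t)=(a\bx,a^2t)$ acts on points and on flows.

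A varifold $V$ is \emph{$F$-stationary} if it is stationary for the metric $e^{-|\bx|^2/(2n)}g_{\RR^{n+1}}$. It then generates the Brakke flow $\cM_V(t)=\sqrt{-t}\,V$, which we consider only for $t<0$. Let $\cV$ be the set of nonzero cyclic integral $F$-stationary $n$-varifolds in $\RR^{n+1}$ with $\lambda(V)<2$. For $V\in\cV$, the regular part $\reg V$ has multiplicity one, and we put $\mu(V)=\mu(\reg V)$. Let
\[
\cG=\cS_n^\gen\cup\{\text{hyperplanes through }\bOh\}.
\]
As a finite union of $O(n+1)$-orbits, $\cG$ is compact under weak convergence of measures.

\subsection{Brakke flows}

From now on, a \emph{flow} is a unit-regular cyclic integral $n$-Brakke flow in $\RR^{n+1}$ with entropy at most $2$. We use four standard facts.

\begin{itemize}
\item[(B1)] \emph{Monotonicity} \cite{Huisken,Ilmanen:sing,White:strat}. Entropy does not increase along a flow. For $X=(\bx,t)$, the ratio
\[
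\Theta_\cM(X,r)=F\big(r^{-1}(\cM(t-r^2)-\bx)\big)
\]
is nondecreasing in $r$. Its limit $\Theta_\cM(X)$ as $r\to0$ is at least $1$ on the support, and exceeds $1$ at singular points by unit-regularity. If $\Theta_\cM((\bOh,0),r)$ is independent of $r\in(0,\infty)$, then $\cM=\cM_V$ for $t<0$, with $V$ cyclic, integral and $F$-stationary. This applies to tangent flows. Moreover, $F(V)=\lambda(V)\geq1$ for $V\in\cV$.

\item[(B2)] \emph{Compactness} \cite{Ilmanen:elliptic,White:reg,White:cyclic}. A sequence of flows on time intervals exhausting $(-\infty,0)$ has a subsequence that converges weakly, at every time, to a flow. Under this convergence $F$ is continuous and $\lambda$ is lower semicontinuous.

\item[(B3)] \emph{Regularity} \cite{Brakke,White:reg}. Suppose that flows converge to $\cM_V$, $V\in\cV$, on an open interval of negative times. Then the convergence is locally smooth, with multiplicity one, away from the singular set of $\cM_V$. As $\cM_V$ is continuous in $t$, the weak convergence is locally uniform in $t$. In particular, it is compatible with convergent sequences of spacetime translations.

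\item[(B4)] \emph{Avoidance} \cite[\S10]{Ilmanen:elliptic}. If $\cM\in\hat\fF(M)$ and $\cM'\in\hat\fF(M')$, then at each time their supports are at distance at least $\dist(M,M')$.
\end{itemize}

\subsection{Shrinkers}

We also use three facts about shrinkers.

\begin{itemize}
\item[(S1)] If $V,V'$ are nonzero integral $F$-stationary $n$-varifolds of finite entropy, then $\cH^{n-2}(\supp V\cap\supp V')>0$. Indeed, the supports meet by the Frankel property (proved in \cite{CCMS1}; see \cite[Theorem 3.4]{CCMS3}). By Ilmanen's maximum principle \cite[Theorem A]{Ilmanen:max}, the supports of two stationary integral varifolds of codimension one cannot meet in a nonempty $\cH^{n-2}$-null set.

\item[(S2)] On any shrinker with local unit normal $\nu$, and for $\bv\in\RR^{n+1}$, one has $L(\bv\cdot\nu)=\frac12\bv\cdot\nu$ and $L(\bx\cdot\nu)=\bx\cdot\nu$ \cite[Theorem 5.2]{CM}.

\item[(S3)] Every $\Sigma\in\cS_k^*\setminus\cS_k^\gen$ has $\mu(\Sigma)<-1$ \cite[Theorems 0.17 and 9.36]{CM}. There is no such $\Sigma$ when $k=1$ (\cite{AL}; see also \cite[\S10]{CM}).
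\end{itemize}

\subsection{Crossing}

\begin{definition}[cf.\ \cite{CCMS2}]
Two measures $N,N'$ on $\RR^{n+1}$ \emph{cross} if the following holds after a rigid motion. There are an open ball $U\subset\RR^n$ and an open interval $I$ such that, in $U\times I$, they are the multiplicity-one graphs of smooth functions $f,f':U\to I$, and $f-f'$ takes both signs.
\end{definition}

Measures that are equal, or have disjoint supports, do not cross. Taking both signs is an open condition. Hence the property of not crossing passes to limits, provided that the convergence is locally smooth away from the singular sets of the limits.

\section{Low-entropy shrinkers}\label{sec:shrinkers}

The results of this section correspond to \cite[Lemmas 2.8, 2.12 and Claim 3.7]{CMS}.

\begin{lemma}\label{lemm:sing}
If $V\in\cV$ and $\sing V\neq\emptyset$, then $V$ has an iterated tangent cone $\cC^k\times\RR^{n-k}$, up to rotation, with $\sing\cC=\{\bOh\}$ and $3\leq k\leq n$. Moreover, $\cH^{n-2}(\sing V)=0$.
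\end{lemma}

\begin{proof}
Iterated tangent cones of $V$ are stationary, integral and cyclic \cite{White:cyclic}, and have entropy less than $2$. The planar ones therefore have multiplicity one, and occur only at regular points by Allard's theorem. Among the non-planar ones, choose $\cC^k\times\RR^{n-k}$ with $k$ least. Dimension reduction \cite{Simon:GMT,White:strat} gives $\sing\cC=\{\bOh\}$ and $\dim_H\sing V\leq n-k$.

If $k=1$, then $\cC$ consists of an even number of rays, fewer than four, and so is a line. If $k=2$, its link is an embedded union of great circles in $\SS^2$, and so $\cC$ is a plane. Thus $k\geq3$.
\end{proof}

\begin{lemma}\label{lemm:frankel}
If $V,V'\in\cV$ do not cross, then $V=V'$. Also, $\reg V$ is connected for every $V\in\cV$.
\end{lemma}

\begin{proof}
Put $Z=\sing V\cup\sing V'$ and $\Gamma=(\supp V\cup\supp V')\setminus Z$. Near a common regular point, $V$ and $V'$ are ordered graphs that touch, so they agree by Hopf's maximum principle. Hence $\Gamma$ is a smooth embedded shrinker.

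We have $\cH^{n-2}(Z)=0$, and $\Gamma$ has bounded area ratios. So there are cutoff functions that vanish near $Z$, tend to $1$ off $Z$, and whose gradients tend to $0$ in $L^1$ on bounded subsets of $\Gamma$. Inserting them in the first variation formula shows that each component of $\Gamma$ is $F$-stationary in all of $\RR^{n+1}$. The closures of two distinct components could meet only in $Z$, contrary to (S1). Thus $\Gamma$ is connected.

Both $\supp V\setminus Z$ and $\supp V'\setminus Z$ are nonempty, open and closed in $\Gamma$, so $V=\Gamma=V'$. Taking $V'=V$ gives the second assertion.
\end{proof}

\begin{definition}
For $V\in\cV$, let $\Pi=\{\bv:V+a\bv=V\text{ for all }a\in\RR\}$. If $V$ is a cone, set $\spine V=\Pi\times\RR$ and $D(V)=\dim\Pi+2$. Otherwise set $\spine V=\Pi\times\{0\}$ and $D(V)=\dim\Pi$.
\end{definition}

Thus $\spine V$ is a linear subspace of spacetime of parabolic dimension $D(V)$. If $X\in\spine V$, then $\cM_V+X=\cM_V$ at all times when both are defined.

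The next proposition is the only place where $(\diamondsuit_{n,\Lambda})$ and $(\heartsuit_{n,\Lambda})$ enter.

\begin{proposition}\label{prop:eig}
If $V\in\cV\setminus\cG$ and $\lambda(V)<\Lambda$, then $-2\mu(V)>\max\{2,D(V)\}$.
\end{proposition}

\begin{proof}
Suppose first that $\sing V\neq\emptyset$, and take $W=\cC^k\times\RR^{n-k}$ from Lemma \ref{lemm:sing}. We have $\lambda(\cC)\leq\lambda(V)<\Lambda$. So $\cC$ is unstable, by Simons' theorem \cite{Simons} if $k\leq6$ and by $(\diamondsuit_{n,\Lambda})$ otherwise. Multiplying a destabilizing function by a slowly varying cutoff on $\RR^{n-k}$ gives $f\in C_c^\infty(\reg W)$ with $\int_W(|\nabla f|^2-|A|^2f^2)<0$.

Now $W$ is a limit of $r_i^{-1}(V-\bx_i)$, with $r_i\to0$ and $\bx_i$ convergent. The convergence is smooth near $\supp f$ by Allard's theorem. Transplant $f$ to functions $f_i\in C_c^\infty(\reg V)$. On $\supp f_i$ the Gaussian weight tends uniformly to a positive constant. Hence, for large $i$, the quotient \eqref{eq:mu} of $f_i$ is at most $-cr_i^{-2}$, with $c>0$ fixed. Thus $\mu(V)=-\infty$.

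Suppose next that $V$ is smooth. Then $\mu(V)<-1$ by (S3), so we may assume that $D=D(V)\geq3$. A smooth cone is flat, so $V$ is not a cone. After a rotation, $V=\Sigma\times\RR^D$ with $\Sigma\in\cS_{n-D}^*\setminus\cS_{n-D}^\gen$ and $\lambda(\Sigma)=\lambda(V)<\Lambda$. By (S3), $2\leq n-D\leq n-3$, so $(\heartsuit_{n,\Lambda})$ gives $\mu(\Sigma)<-D/2$. Finally, multiplying test functions on $\Sigma$ by slowly varying cutoffs on $\RR^D$ shows that $\mu(V)\leq\mu(\Sigma)$.
\end{proof}

\section{One-sided flows}\label{sec:one-sided}

\subsection{Translates of shrinking flows}\label{subsec:translates}

The following is a version of \cite[Proposition 2.2]{CCMS2} and \cite[Proposition 4.1]{CMS}.

\begin{proposition}\label{prop:spine}
Let $V,V'\in\cV$ with $\mu(V)<-1$, and let $X=(\bv,t_0)$. Suppose that $\cM_V$ and $\cM_{V'}+X$ do not cross at any time $t<\min\{0,t_0\}$. Then $V'=V$ and $X\in\spine V$.
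\end{proposition}

\begin{proof}
Dilate the slices at time $-a^{-2}$ by the factor $a$. We find that, for all small $a>0$, $V$ does not cross
\[
V_a=\sqrt{1+a^2t_0}\;V'+a\bv.
\]
Letting $a\to0$ and applying Lemma \ref{lemm:frankel} gives $V'=V$.

Next, observe that
\begin{equation}\label{eq:barta}
u\geq0\text{ and }Lu=\beta u\text{ on }\reg V,\text{ with }\beta\leq1\quad\implies\quad u\equiv0.
\end{equation}
Otherwise $u>0$, by the strong maximum principle and the connectedness of $\reg V$. For $f=gu$, the numerator in \eqref{eq:mu} then equals $\int(u^2|\nabla g|^2-\beta f^2)e^{-|\bx|^2/4}$. This gives $\mu(V)\geq-\beta\geq-1$, contrary to our assumption.

The normal velocity of $V_a$ at $a=0$ is $\bv\cdot\nu$. Since $V_a$ does not cross $V$, each point of $\reg V$ has a neighborhood on which this velocity does not take both signs. So $|\bv\cdot\nu|$ is locally $\pm\bv\cdot\nu$, and it vanishes by (S2) and \eqref{eq:barta}. For $\phi\in C_c^\infty(\RR^{n+1})$, the first variation formula for the tangential field $\phi\bv$ now reads $\int\partial_\bv\phi\,dV=0$. That is, $V$ is invariant under translation along $\bv$.

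Consequently $V_a=\sqrt{1+a^2t_0}\,V$. With respect to the parameter $a^2$, this family has initial normal velocity $\frac12t_0\,\bx\cdot\nu$, which vanishes by the same argument. If $t_0=0$ we are done. If not, then $\bx\cdot\nu\equiv0$, and the first variation formula for $\phi\bx$ reads $\int(\bx\cdot\nabla_{\RR^{n+1}}\phi+n\phi)\,dV=0$. That is, $V$ is a cone, and again $X\in\spine V$.
\end{proof}

\subsection{The separation estimate}\label{subsec:sep}

\begin{definition}[Median separation]
For Radon measures $N,N'$ with $F(N)\geq\frac12$, set
\[
\sep(N,N')=\sup\Big\{a\in[0,1]:F\big(N\lfloor\{\dist(\cdot,\supp N')\geq a\}\big)\geq\tfrac12\Big\}.
\]
For flows $\cN,\cN'$ and $r>0$, set
\[
\sep_r(\cN,\cN')=\sep\big(r^{-1}\cN(-r^2),\,r^{-1}\cN'(-r^2)\big).
\]
\end{definition}

The constant in the next result depends on $V$. All that matters is that it does not depend on $\gamma$.

\begin{proposition}\label{prop:growth}
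For $V\in\cV$ and $p<-2\mu(V)$ there is $c=c(V,p)>0$ such that the following holds. Let $\gamma\in(0,e^{-2})$. Let $\cN_j,\cN_j'$ be flows with disjoint supports, both converging to $\cM_V$ for $t<-\gamma^2/4$. Then, for large $j$,
\[
\sep_\gamma(\cN_j,\cN_j')\geq c\,\gamma^{-p}\sep_1(\cN_j,\cN_j').
\]
\end{proposition}

\begin{proof}
Since $\reg V$ is connected, there are connected smooth domains $\Omega\Subset\Omega'\Subset\reg V$, depending only on $V$ and $p$, with
\[
F(V)-F(\Omega)<\tfrac12\qquad\text{and}\qquad\mu_0:=\mu(\Omega)<-\tfrac p2.
\]
As $F(V)\geq1$, we also have $F(\Omega)>\frac12$. Let $\varphi\geq0$ be the first Dirichlet eigenfunction of $\Omega$, so that $L\varphi=-\mu_0\varphi$, normalized by $\max\varphi=1$.

Put $T=-2\log\gamma>4$. Consider the rescaled flows $N_j(\tau)=e^{\tau/2}\cN_j(-e^{-\tau})$ and $N_j'(\tau)=e^{\tau/2}\cN_j'(-e^{-\tau})$ for $\tau\in[-1,T+1]$. These $\tau$ correspond to times $t\leq-\gamma^2/e<-\gamma^2/4$. By (B3), for large $j$ both flows are normal graphs in a fixed tubular neighborhood of $\Omega'$, and the graphs tend smoothly to zero. They are disjoint, and they solve the same quasilinear equation, whose linearization at zero is $\partial_\tau-L$. So the vertical distance $u_j>0$ between them satisfies
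\[
\partial_\tau u_j=L_ju_j\quad\text{on }\Omega'\times[-1,T+1],
\]
where the coefficients of the linear operators $L_j$ converge smoothly to those of $L$. Write $u_j^-(\tau)$ and $u_j^+(\tau)$ for the minimum and maximum of $u_j(\cdot,\tau)$ on $\overline\Omega$. All estimates below hold for large $j$.

First, we claim that
\begin{equation}\label{eq:median}
\tfrac12u_j^-(\tau)\leq\sep\big(N_j(\tau),N_j'(\tau)\big)\leq u_j^+(\tau),\qquad\tau\in\{0,T\}.
\end{equation}
Let $G_j$ be the part of the graph $N_j(\tau)$ that lies over $\Omega$. Since both graphs tend to zero in $C^1$, we have
\[
\tfrac12u_j^-(\tau)\leq\dist(\cdot,\supp N_j'(\tau))\leq u_j^+(\tau)<1\quad\text{on }G_j.
\]
Now $F(G_j)\to F(\Omega)>\frac12$, which gives the lower bound in \eqref{eq:median}. Also $F(N_j(\tau))-F(G_j)\to F(V)-F(\Omega)<\frac12$, which gives the upper bound.

Second, the parabolic Harnack inequality gives
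\begin{equation}\label{eq:harnack}
u_j^+(\tau)\leq C_1u_j^-(\tau+1),\qquad\tau\in[0,T-1].
\end{equation}
Here $C_1$ depends only on $V,\Omega,\Omega'$, because $L_j\to L$ and $L$ is independent of $\tau$.

Third, let $K=1+\max_{\overline\Omega}|A|^2$, and consider the barrier
\[
\psi=e^{-\mu_0(\tau-1)}\varphi-\eta e^{K\tau}\quad\text{on }\overline\Omega\times[1,T-1].
\]
Since $-\mu_0>p/2$, we can fix $\eta>0$ so small that $\max\psi(\cdot,T-1)\geq e^{p(T-2)/2}=e^{-p}\gamma^{-p}$. We have $(\partial_\tau-L)\psi\leq-\eta/2$, and hence $(\partial_\tau-L_j)\psi<0$. Also $\psi\leq1$ at $\tau=1$, and $\psi<0$ on $\partial\Omega$. The maximum principle gives $u_j\geq u_j^-(1)\,\psi$, so
\begin{equation}\label{eq:barrier}
u_j^+(T-1)\geq e^{-p}\gamma^{-p}\,u_j^-(1).
\end{equation}

Combine \eqref{eq:barrier} with \eqref{eq:harnack} at $\tau=0$ and $\tau=T-1$ to get
\[
u_j^-(T)\geq C_1^{-2}e^{-p}\gamma^{-p}\,u_j^+(0).
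\]
By \eqref{eq:median}, the assertion holds with $c=\frac12C_1^{-2}e^{-p}$.
\end{proof}

\section{Point picking}\label{sec:picking}

In this section we prove Theorem \ref{theo:ae}. We write $|E|$ for the Lebesgue \emph{outer} measure of $E\subset\RR$, so no set below needs to be measurable. We may assume that $|S|\leq1$.

\subsection{Setup}

Suppose that the theorem fails. Then there is $B\subset S$ with $|B|>0$ such that for each $s\in B$ we can choose
\[
\cM_s\in\hat\fF(M_s)\quad\text{and}\quad X_s=(\bx_s,t_s)\in\singng\cM_s.
\]
Write $\cM_{s,r}=\ParDil_{1/r}(\cM_s-X_s)$. Fix a metric $d_*$ that induces weak convergence of Radon measures.

No tangent flow of $\cM_s$ at $X_s$ is generated by an element of $\cG$. Indeed, hyperplanes are excluded because $\Theta_{\cM_s}(X_s)>1$, and the other elements because $X_s$ is non-generic. By (B1), (B2) and the compactness of $\cG$, it follows that $\liminf_{r\to0}d_*(\cM_{s,r}(-1),\cG)>0$. By countable subadditivity we may shrink $B$, keeping $|B|>0$, so that for one $\eps>0$,
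\[
\lambda(M_s)\leq\Lambda-\eps\quad\text{and}\quad\liminf_{r\to0}d_*(\cM_{s,r}(-1),\cG)>\eps\qquad\text{for all }s\in B.
\]

Let $j$ be a positive integer. Each $s\in B$ satisfies
\begin{equation}\label{eq:pinch}
(jr)^2<t_s,\qquad\Theta_{\cM_s}(X_s,jr)\leq\Theta_{\cM_s}(X_s)+\tfrac1j,\qquad d_*(\cM_{s,r}(-1),\cG)\geq\eps
\end{equation}
for all sufficiently small $r$. By countable subadditivity again, there are $B_j\subset B$ with $|B_j|>0$ and $\rho_j\in(0,1]$ such that \eqref{eq:pinch} holds for all $s\in B_j$ and $r\in(0,\rho_j]$.

\begin{claim}\label{clai:limit}
If $s_j\in B_j$ and $r_j\in(0,\rho_j]$, then every subsequence of $\cM_{s_j,r_j}$ has a further subsequence that converges for $t<0$ to some $\cM_V$, with $V\in\cV\setminus\cG$ and $\lambda(V)<\Lambda$.
\end{claim}

\begin{proof}
The first condition in \eqref{eq:pinch} and (B2) give a limit flow on $(-\infty,0)$, with entropy at most $\Lambda-\eps$. By the second condition, its density ratios about $(\bOh,0)$ are constant and at least $1$. So it equals $\cM_V$ with $V\in\cV$, by (B1). The third condition gives $d_*(V,\cG)\geq\eps$.
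\end{proof}

\subsection{The maximized quantity}

For $s,s'\in B_j$ and $r\in(0,\rho_j]$, put
\[
\delta_r(s,s')=\sep_r(\cM_s-X_s,\,\cM_{s'}-X_s).
\]
The first of the two rescaled slices being compared has Gaussian area $\Theta_{\cM_s}(X_s,r)\geq1$. By (B4), it is at distance at least $|s-s'|/r\geq|s-s'|$ from the second. Therefore
\begin{equation}\label{eq:delta}
|s-s'|\leq\delta_r(s,s')\leq1.
\end{equation}

\begin{definition}
A \emph{$j$-cluster} is a pair $(E,r)$ with $E\subset B_j$, $|E|>0$, $r\in(0,\rho_j]$, and $\|X_s-X_{s'}\|\leq r/2$ for all $s,s'\in E$. For such a pair, set
\[
\sigma(E,r)=\inf_{s\neq s'\in E}\frac{\delta_r(s,s')}{|s-s'|},\qquad Q(E,r)=|E|\,\sigma(E,r).
\]
\end{definition}

There exist $j$-clusters, because spacetime is a countable union of sets of diameter $\rho_j/2$. By \eqref{eq:delta} we have $1\leq\sigma(E,r)\leq1/\diam E$. Since $|E|\leq\diam E$, this gives $0<Q(E,r)\leq1$. So for each $j$ we can pick a $j$-cluster $(E_j,r_j)$ with
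\begin{equation}\label{eq:max}
Q(E,r)<2\,Q(E_j,r_j)\qquad\text{for every $j$-cluster }(E,r).
\end{equation}

\subsection{The blow-up}

Choose $b_j\in E_j$. By Claim \ref{clai:limit}, we may pass to a subsequence along which $\cM_{b_j,r_j}\rightharpoonup\cM_V$ for $t<0$. The shrinker $V$ is now fixed. By Proposition \ref{prop:eig}, $\mu(V)<-1$, and we can fix $p$ with
\[
D:=D(V)<p<-2\mu(V).
\]
For $s\in E_j$ let $Y_j(s)=\ParDil_{1/r_j}(X_s-X_{b_j})$, so that $\|Y_j(s)\|\leq\frac12$.

\begin{claim}\label{clai:align}
For every choice of $s_j\in E_j$, we have $\cM_{s_j,r_j}\rightharpoonup\cM_V$ for $t<0$, and all limit points of $Y_j(s_j)$ lie in $\spine V$.
\end{claim}

\begin{proof}
By Claim \ref{clai:limit}, it suffices to consider a subsequence along which $\cM_{s_j,r_j}\rightharpoonup\cM_{V'}$ and $Y_j(s_j)\to Y$. The flows
\[
\cM_{b_j,r_j}\qquad\text{and}\qquad\cM_{s_j,r_j}+Y_j(s_j)=\ParDil_{1/r_j}(\cM_{s_j}-X_{b_j})
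\]
are equal or disjoint, by (B4). By (B3), their limits $\cM_V$ and $\cM_{V'}+Y$ do not cross at any time when both are defined. Proposition \ref{prop:spine} gives $V'=V$ and $Y\in\spine V$.
\end{proof}

\subsection{The proof of Theorem \ref{theo:ae}}

There is $C=C(n)$ such that, for each $\gamma\in(0,1)$, the compact set $\spine V\cap\{\|Y\|\leq\frac12\}$ is covered by at most $C\gamma^{-D}$ open subsets of spacetime of diameter at most $\gamma/2$. Take $c=c(V,p)$ from Proposition \ref{prop:growth}. As $p>D$, we can fix $\gamma\in(0,e^{-2})$ with
\begin{equation}\label{eq:gamma}
c\,\gamma^{-p}>2C\gamma^{-D}.
\end{equation}

By Claim \ref{clai:align}, the open sets for this $\gamma$ cover $Y_j(E_j)$ when $j$ is large. By subadditivity, the preimage $E_j'\subset E_j$ of one of them satisfies
\[
|E_j'|\geq C^{-1}\gamma^D|E_j|.
\]
Then $(E_j',\gamma r_j)$ is a $j$-cluster, so \eqref{eq:max} gives $\sigma(E_j',\gamma r_j)<2C\gamma^{-D}\sigma(E_j,r_j)$. By the definition of $\sigma$, there are $s_j\neq s_j'$ in $E_j'$ with
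\begin{equation}\label{eq:slow}
\delta_{\gamma r_j}(s_j,s_j')<2C\gamma^{-D}\sigma(E_j,r_j)\,|s_j-s_j'|\leq2C\gamma^{-D}\,\delta_{r_j}(s_j,s_j').
\end{equation}

Put $Z_j=Y_j(s_j')-Y_j(s_j)$, and consider the disjoint flows
\[
\cN_j=\cM_{s_j,r_j},\qquad\cN_j'=\ParDil_{1/r_j}(\cM_{s_j'}-X_{s_j})=\cM_{s_j',r_j}+Z_j.
\]
Along a subsequence $Z_j\to Z$, with $\|Z\|\leq\gamma/2$. In particular, the time coordinate of $Z$ is at least $-\gamma^2/4$. By Claim \ref{clai:align}, $Z$ lies in the linear space $\spine V$, and both $\cN_j$ and $\cN_j'$ converge to $\cM_V$ for $t<-\gamma^2/4$. For large $j$, Proposition \ref{prop:growth} now gives
\[
\delta_{\gamma r_j}(s_j,s_j')=\sep_\gamma(\cN_j,\cN_j')\geq c\,\gamma^{-p}\sep_1(\cN_j,\cN_j')=c\,\gamma^{-p}\,\delta_{r_j}(s_j,s_j').
\]
This is incompatible with \eqref{eq:gamma} and \eqref{eq:slow}, and Theorem \ref{theo:ae} is proved. \qed

\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

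\subsection{Making the entropy bound strict}

Suppose that $M$ is a round sphere. By avoidance, every flow in $\hat\fF(M)$ is supported in the shrinking sphere. By the constancy theorem, its tangent flows are multiples of planes or of shrinking spheres. The multiplicity is one because $\lambda(\SS^n)<2$. So we can take $M'=M$.

If $M$ is not a round sphere, there are arbitrarily small $C^\infty$ graphs over $M$ with strictly smaller entropy. When $M$ is a shrinker up to translation and dilation, this is \cite[Theorem 0.12]{CM}. Otherwise, let $\cM$ be the smooth flow of $M$, and take its slice at a small time $t>0$. This slice has entropy greater than $1$, since the flow eventually becomes singular. The entropy of such a closed hypersurface is attained \cite[Lemma 7.7]{CM}, say at center $\bx_0$ and scale $r$. With $X=(\bx_0,t+r^2)$, we get
\[
\lambda(\cM(t))=\Theta_\cM(X,r)<\Theta_\cM\big(X,\sqrt{t+r^2}\big)\leq\lambda(M).
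\]
The middle inequality is strict because equality in Huisken's formula would make $M$ a translated and dilated shrinker. We may therefore assume that $\lambda(M)<\Lambda$.

\subsection{The perturbation}

For small $|s|$, let $M_s$ be the level set at height $s$ of the signed distance to $M$. Then $\dist(M_s,M_{s'})\geq|s-s'|$, and $M_s\to M$ smoothly as $s\to0$.

The quantity $F(r^{-1}(M_s-\bx_0))$ is continuous in $(s,\bx_0,r)$. It is at most $1+o(1)$, uniformly in $s$, as $(\bx_0,r)$ leaves compact subsets of $\RR^{n+1}\times(0,\infty)$. Since $1\leq\lambda(M)<\Lambda$, it follows that $\lambda(M_s)<\Lambda$ for all $s$ in an interval $S$ about $0$.

By Theorem \ref{theo:ae}, there are arbitrarily small $s\in S$ such that $M'=M_s$ has $\singng\cM'=\emptyset$ for every $\cM'\in\hat\fF(M')$. \qed

\begin{thebibliography}{CCMS24b}

\bibitem[AL86]{AL} U.~Abresch and J.~Langer, \emph{The normalized curve shortening flow and homothetic solutions}, J. Differential Geom. \textbf{23} (1986).

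\bibitem[BK23]{BK} R.~Bamler and B.~Kleiner, \emph{On the multiplicity one conjecture for mean curvature flows of surfaces}, arXiv:2312.02106.

\bibitem[BL25]{BL} R.~Bamler and Y.~Lai, \emph{Classification of ancient cylindrical mean curvature flows and the mean convex neighborhood conjecture}, arXiv:2512.24524.

\bibitem[BW17]{BW} J.~Bernstein and L.~Wang, \emph{A topological property of asymptotically conical self-shrinkers of small entropy}, Duke Math. J. \textbf{166} (2017).

\bibitem[Bra78]{Brakke} K.~Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem[CCMS24a]{CCMS1} O.~Chodosh, K.~Choi, C.~Mantoulidis, and F.~Schulze, \emph{Mean curvature flow with generic initial data}, Invent. Math. \textbf{237} (2024), 121--220.

\bibitem[CCMS24b]{CCMS2} O.~Chodosh, K.~Choi, C.~Mantoulidis, and F.~Schulze, \emph{Mean curvature flow with generic low-entropy initial data}, Duke Math. J. \textbf{173} (2024), 1269--1290.

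\bibitem[CCMS24c]{CCMS3} O.~Chodosh, K.~Choi, C.~Mantoulidis, and F.~Schulze, \emph{Revisiting generic mean curvature flow in $\RR^3$}, arXiv:2409.01463.

\bibitem[CMS23a]{CMS910} O.~Chodosh, C.~Mantoulidis, and F.~Schulze, \emph{Generic regularity for minimizing hypersurfaces in dimensions 9 and 10}, arXiv:2302.02253.

\bibitem[CMS23b]{CMS} O.~Chodosh, C.~Mantoulidis, and F.~Schulze, \emph{Mean curvature flow with generic low-entropy initial data II}, arXiv:2309.03856.

\bibitem[CMSW25]{CMSW} O.~Chodosh, C.~Mantoulidis, F.~Schulze, and Z.~Wang, \emph{Generic regularity for minimizing hypersurfaces in dimension 11}, arXiv:2506.12852.

\bibitem[CIM15]{CIM} T.~H. Colding, T.~Ilmanen, and W.~P. Minicozzi~II, \emph{Rigidity of generic singularities of mean curvature flow}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121} (2015).

\bibitem[CM12]{CM} T.~H. Colding and W.~P. Minicozzi~II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. (2) \textbf{175} (2012), 755--833.

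\bibitem[DHS26]{DHS} J.~M. Daniels-Holgate, O.~Hershkovits, and G.~Sz\'ekelyhidi, \emph{Generic mean curvature flow has finitely many singularities}, arXiv:2610.12763.

\bibitem[FRS20]{FRS} A.~Figalli, X.~Ros-Oton, and J.~Serra, \emph{Generic regularity of free boundaries for the obstacle problem}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{132} (2020).

\bibitem[Hui90]{Huisken} G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990).

\bibitem[Ilm94]{Ilmanen:elliptic} T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994).

\bibitem[Ilm95]{Ilmanen:sing} T.~Ilmanen, \emph{Singularities of mean curvature flow of surfaces}, 1995, arXiv:2601.21133.

\bibitem[Ilm96]{Ilmanen:max} T.~Ilmanen, \emph{A strong maximum principle for singular minimal hypersurfaces}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 443--467.

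\bibitem[Sim83]{Simon:GMT} L.~Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem[Sim97]{Simon:Schauder} L.~Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997).

\bibitem[Sim08]{Simon:decay} L.~Simon, \emph{A general asymptotic decay lemma for elliptic problems}, Handbook of geometric analysis, No.~1, International Press, 2008.

\bibitem[Sim68]{Simons} J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968).

\bibitem[Whi97]{White:strat} B.~White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. \textbf{488} (1997).

\bibitem[Whi05]{White:reg} B.~White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. (2) \textbf{161} (2005).

\bibitem[Whi09]{White:cyclic} B.~White, \emph{Currents and flat chains associated to varifolds, with an application to mean curvature flow}, Duke Math. J. \textbf{148} (2009).

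\end{thebibliography}

\end{document}
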